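# Optimal vaccination in post-epidemic environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study SI and SIR epidemics on a lattice where a fraction $1-p$ of the agents is immune and a fraction $i_0$ of the others is initially infected. Blavatska and Holovatch used simulations to locate the value $p_{\max}$ that maximizes the density $S$ of unvaccinated agents who escape infection. We treat this problem rigorously, by means of a differential inequality valid on both sides of the herd-immunity threshold $p_c<1$. Under homogeneous mixing $p_{\max}=p_c$. On a lattice we prove that $p_{\max}<p_c$ for every $i_0$, and that $p_{\max}\to p_c$ as $i_0\to0$. The deficit $p_c-\max S$ is determined, up to explicit factors, by the mean size of an outbreak with one index case. For the SI model on the triangular lattice, $p_c-p_{\max}=i_0^{18/61+o(1)}$. For the SIR automaton on the square lattice, the deficit exceeds the mean-field order $i_0^{1/2}$ by a power of $1/i_0$ at every curing rate below the critical one.

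## 1. Introduction

Vaccination also protects people who do not receive it. This protection is measured by the *herd effect*, the density $S$ of individuals who are neither vaccinated nor ever infected. It is small both at very low and at very high coverage, so one may ask which coverage maximizes it.

For a homogeneously mixed population the answer is known. Let $p$ be the unvaccinated fraction, $i_0$ the share of it that is initially infected, and $R_0>1$ the basic reproduction number. The Kermack–McKendrick relation $S=p(1-i_0)e^{-R_0(p-S)}$ places the maximum at the threshold $p=1/R_0$, whatever $i_0$ is. Duijzer et al. [1] proved an equivalence between critical coverage and maximal herd effect for several interacting populations.

Lattice models account for the local nature of contacts. The final state of a lattice SIR epidemic is a directed percolation model with local dependence [2], whose threshold behaviour was studied in Refs. [3,4]. Blavatska and Holovatch [5] added random immunity and a positive density of initial cases. They expressed $S$ for the SI model through "safety patterns", which are clusters without an initial case. For the SIR model they obtained the maximizer $p_{\max}$ numerically, without relating it to the threshold. A similar quantity is the yield of a random forest hit by a single spark, which peaks at the percolation threshold [6].

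The closest rigorous results that we know concern independent bond percolation. The ghost-field inequality of Duminil-Copin and Tassion [7, Section 1.5] implies that the analogue of $S$ does not increase above the threshold. Vanneuville [8] showed that this analogue is itself a subcritical parameter, and bounded the cluster sizes there. Neither result locates the maximum.

Here we extend the method of Ref. [7] to dependent transmission and, more importantly, to the region below the threshold $p_c$. Let $\chi(p)$ be the mean size of an outbreak with one index case, and put

$$\Psi(i_0)=\inf_{0\le p<p_c}\big[\,p_c-p+i_0\,p\,\chi(p)\,\big].\tag{1}$$

For $p_c<1$, in any dimension and for any distribution of the infectious period, we prove that as $i_0\to0$

$$p_c-\max_pS\asymp\Psi(i_0),\qquad i_0^{1/2+o(1)}\le p_c-p_{\max}\le\Psi(i_0).$$

If $\chi$ diverges with exponent $g$, both differences have exponent $1/(1+g)$. The symbol $\asymp$ means that the ratio stays between two positive constants. Constants $c,C$ depend only on the lattice and the transmission law, unless indicated otherwise.

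Section 2 describes the automaton and its final state. Section 3 deals with the clusters that replace the safety patterns. Section 4 contains the general results, followed by those for the SI and SIR models. Conclusions are drawn in Section 5.

## 2. Cellular automaton and its final state

We write $h=i_0\in(0,1)$. Each site of the square lattice is independently susceptible with probability $p$ and immune otherwise. Each site also carries an independent *mark* with probability $h$. The marked susceptible sites are the initial cases. At each time step, every infected agent acts as follows.

*(i) SI model.* With probability $\beta>0$ it contacts one of its four neighbours, chosen uniformly.

*(ii) SIR model.* With probability $\gamma\in(0,1)$ it is removed. Otherwise it contacts one of its four neighbours, chosen uniformly.

A contacted agent becomes infected if it is still susceptible. This is the reading of the rule in Ref. [5] that matches the numerical threshold $\gamma_c\approx0.1765$ [9] quoted there. An SIR rule that chooses only among currently susceptible neighbours is a different model and is not treated.

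Draw in advance the moves that each agent $x$ would make once infected, and let $A_x$ be the set of neighbours it would contact. Put $B_x=A_x$ if $x$ is susceptible and $B_x=\emptyset$ otherwise. A *path* is a sequence $x_0,\dots,x_k$, $k\ge0$, with $x_{j+1}\in B_{x_j}$, and we then write $x_0\to x_k$. By induction on time in one direction and along the path in the other, a susceptible site is eventually infected exactly when a path leads to it from a marked site.

The SIR moves of an agent have the same law as the successive rings of five independent Poisson clocks, one of rate $\gamma$ and four of rate $(1-\gamma)/4$. Hence $A_x=\{y:e_{xy}<\tau_x\}$ with independent exponential variables $\tau_x,e_{xy}$. A given neighbour belongs to $A_x$ with probability

$$T=\frac{1-\gamma}{1+3\gamma}.$$

Paths are monotone in independent variables, so events asserting their existence are positively correlated by the Harris inequality. The SI model has $T=1$, and we regard it as the case $\gamma=0$.

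Up to Section 4.1 we use much less. The lattice is $\mathbb Z^d$ with a finite symmetric neighbourhood of size $D$. The sets $A_x-x$ are independent and identically distributed, and each neighbour lies in $A_x$ with the same probability $T>0$. This covers the triangular lattice and arbitrary infectious and latent periods.

## 3. Distribution of susceptibility sets on the disordered lattice

The *susceptibility set* [10] of the origin is $\mathcal C=\{y:y\to0\}$. It does not depend on $B_0$. A susceptible origin escapes infection exactly when $\mathcal C$ contains no mark, so

$$S=pu,\qquad u=\mathbb E\,(1-h)^{|\mathcal C|}.\tag{2}$$

This is the quantity called $P_{\rm safe}$ (SI) or $P_{SIR}$ (SIR) in Ref. [5]. Define also

$$\chi=\mathbb E|\mathcal C|,\qquad \chi_h=\mathbb E\big[|\mathcal C|(1-h)^{|\mathcal C|}\big],\qquad p_c=\sup\{p\le 1:\chi(p)<\infty\}.$$

Infinite sets contribute zero to $u$ and $\chi_h$. Counting paths gives $p_c\ge1/D$. By translation invariance, $\chi=\sum_x\mathbb P(0\to x)$, and this equals the mean outbreak size for one susceptible index case. The function $u$ is non-increasing in $p$, and

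$$u\ge1-h\chi,\qquad u\ge(1-h)(1-p)^D.\tag{3}$$

For a finite set $K\ni0$ put $t_x(K)=\mathbb P(A_x\cap K\ne\emptyset)$. This number is either $0$ or at least $T$. We have

$$\mathbb P(\mathcal C=K)=a_K\,p^{|K|-1}\prod_{x\notin K}\big(1-p\,t_x(K)\big),\tag{4}$$

where $a_K$ is the probability that every site of $K$ reaches $0$ inside $K$ when all of $K$ is susceptible. The series obtained from (2) and (4) converges uniformly, so $S$ is continuous on $[0,1]$. Primes will denote derivatives in $p$.

**Lemma 1.** *Let $0<\delta<1/2$. Then $u$ is analytic, with $|u|\le1$, in the rectangle*

$$\delta<\operatorname{Re}p<1-\delta,\qquad|\operatorname{Im}p|<\delta\sqrt{h/(D+1)}.$$

*On tori or centred boxes of growing size, $u$, $u'$ and $\chi_h$ converge to their infinite-lattice values for $p\in(0,1)$. The lower limit of the finite-volume $\chi$ is at least its infinite-lattice value.*

*Proof.* Formula (4) has at most $(D+1)|K|$ factors that depend on $p$. Replacing a real $p$ by $p+iy$ multiplies the modulus of each by at most $(1+y^2/\delta^2)^{1/2}$. In the rectangle, the product therefore grows by at most $e^{h|K|/2}$. So the terms of $u$ with $|K|\ge n$ have total modulus at most $e^{-hn/2}$. This gives analyticity and the bound.

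The same estimate holds in finite volume, and the terms with $|K|<n$ agree with (4) once the volume is large. This gives convergence of $u$, hence of $u'$, and likewise of $\chi_h$. Finally, $\mathbb E\min(|\mathcal C|,n)$ is eventually independent of the volume, for every $n$. ∎

For a finite set $U\ni0$, let $\mathcal C_U$ be the set of sites that reach $0$ along a path inside $U$. Put

$$\chi_U=\mathbb E|\mathcal C_U|,\qquad w_U(x)=p\,\mathbb E\,t_x(\mathcal C_U),\qquad\varphi_U=\sum_{x\notin U}w_U(x).$$

We use the van den Berg–Kesten–Reimer (BKR) inequality [11]. In a finite product space, the probability that two events occur on disjoint sets of coordinates is at most the product of their probabilities. Our coordinates are the sets $B_x$ and, separately, the marks.

If $y\in\mathcal C\setminus\mathcal C_U$, take a self-avoiding path from $y$ to $0$ and let $x$ be its last site outside $U$. The events $\{y\to x\}$ and $\{B_x\cap\mathcal C_U\neq\emptyset\}$ occur disjointly. We obtain a bound of Hammersley–Simon–Lieb type, as in Ref. [7]:

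$$\mathbb P(y\in\mathcal C\setminus\mathcal C_U)\le\sum_{x\notin U}\mathbb P(y\to x)\,w_U(x).\tag{5}$$

It holds on tori and boxes, and on the infinite lattice by monotone convergence. On a torus, summing over $y$ gives

$$\chi\le\chi_U+\varphi_U\,\chi.\tag{6}$$

## 4. Results for optimal vaccination

We first bound the slope of $S$ from both sides.

**Theorem 1.** *For all $p,h\in(0,1)$,*

$$(1-pT)\,S'+TS\le\frac{\chi_h}{\chi},\tag{7}$$

$$S'\ge1-h\chi^2.\tag{8}$$

*The right side of (7) is zero when $\chi=\infty$.*

Under homogeneous mixing below the threshold one has $T=0$, $\chi=1/(1-R_0p)$ and $\chi_h=u/(1-R_0S)$. Then (7) is an equality.

*Proof.* Work first in a finite volume. Let $H$ be the set of sites reached from a marked site, including the marked sites themselves. Then $u=\mathbb P(0\notin H)$.

For $x\ne0$, define $H^x$ and $\mathcal C^x$ like $H$ and $\mathcal C$, with $B_x$ replaced by $\emptyset$. Let

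$$F_x=\{x\in H^x,\ 0\notin H^x\}.$$

Neither $F_x$ nor $\mathcal C^x$ depends on $B_x$. Changing $x$ from immune to susceptible brings $0$ into $H$ exactly when $F_x$ occurs and $A_x$ meets $\mathcal C^x$. Russo's formula therefore reads

$$-pu'=\sum_{x\ne0}\mathbb E\big[1_{F_x}\,p\,t_x(\mathcal C^x)\big]=\sum_{x\ne0}\mathbb P\big(F_x,\ B_x\cap\mathcal C^x\ne\emptyset\big).\tag{9}$$

To prove (8), let the volume be a box. On the last event in (9), a self-avoiding path from a mark to $0$ exists and passes through $x$. Thus $\{x\in H\}$ and $\{x\to0\}$ occur disjointly. The BKR inequality and (3) give $-pu'\le h\chi(\chi-1)$, with the infinite-lattice $\chi$. Lemma 1 carries this to the infinite lattice. Now (8) follows from $S'=u+pu'$ and (3).

To prove (7), let the volume be a torus and define

$$\Phi=\mathbb E\Big[1_{\{0\notin H\}}\sum_{x\in H}p\,t_x(\mathcal C)\Big].$$

The event $\{0\notin H,\ x\in H\}$ equals $F_x\cap\{B_x\cap\mathcal C^x=\emptyset\}$, and on it $\mathcal C=\mathcal C^x$. Average over $B_x$ and use $t_x\in\{0\}\cup[T,1]$ together with (9):

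$$\Phi=\sum_{x\ne0}\mathbb E\big[1_{F_x}\big(1-p\,t_x(\mathcal C^x)\big)\,p\,t_x(\mathcal C^x)\big]\le(1-pT)(-pu').\tag{10}$$

Next fix $U\ni0$. The event $\{H=U^c\}$ is determined by the marks and the sets $B_x$ with $x\notin U$, so it is independent of $\mathcal C_U$. On this event no path enters $U$, so $\mathcal C=\mathcal C_U$. Consequently

$$\sum_{U\ni0}\mathbb P(H=U^c)\,\chi_U=\chi_h,\qquad\sum_{U\ni0}\mathbb P(H=U^c)\,\varphi_U=\Phi.$$

Ref. [7] bounds $\varphi_U$ by its infimum over $U$, which is useful only at or above the threshold. We instead average (6) with the weights $\mathbb P(H=U^c)$, whose sum is $u$. This gives $u\chi\le\chi_h+\Phi\chi$.

Combine this with (10) and $-pu'=u-S'$:

$$(1-pT)(u-S')\ge u-\chi_h/\chi.$$

This is (7) on the torus. Lemma 1 gives it on the infinite lattice. ∎

Suppose that $p_c<1$. By (7) and the continuity of $S'$,

$$S'\le-TS<0\qquad\text{for }p_c\le p<1.\tag{11}$$

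In particular, for $p>p_c$ the infected density $p-S$ is at least $p-p_c$, however small $h$ is. For $p<p_c$ it is at most $h\chi$. Thus $p_c$ is indeed the herd-immunity threshold.

Let $p_{\max}$ be any maximizer of $S$ on $[0,1]$ and $S_{\max}$ the maximum. Define the *shift* of the optimum, the infected density there, and the *deficit*:

$$\varepsilon=p_c-p_{\max},\qquad R^*=p_{\max}-S_{\max},\qquad\Delta=p_c-S_{\max}=\varepsilon+R^*.$$

**Theorem 2.** *Let $p_c<1$.*

*(a) For every $h\in(0,1)$ we have $p_{\max}<p_c$, $\chi(p_{\max})\ge h^{-1/2}$, and*

$$TS_{\max}\le\frac{R^*}{h\,p_{\max}\,\chi(p_{\max})}\le1,\qquad TS_{\max}\le\frac{\Delta}{\Psi(h)}\le1.\tag{12}$$

*Both $p_{\max}$ and $S_{\max}$ tend to $p_c$ as $h\to0$.*

*(b) For every $\eta>0$ there is $c_\eta>0$ such that $c_\eta h^{1/2+\eta}\le\varepsilon\le\Psi(h)$ for all small $h$.*

*(c) If $\chi(p_c-s)=s^{-g+o(1)}$ as $s\downarrow0$, with $g>0$, then each of $\varepsilon$, $R^*$, $\Delta$ equals $h^{1/(1+g)+o(1)}$. If $\chi(p_c-s)\asymp s^{-g}$, each of them is $\asymp h^{1/(1+g)}$.*

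*Proof.* (a) By (11) we have $0<p_{\max}<p_c$, so $S'(p_{\max})=0$. At this point (8) gives $\chi\ge h^{-1/2}$, and (7) gives $\chi_h\ge TS_{\max}\chi$.

Since $1-(1-h)^n\ge hn(1-h)^n$, we have $h\chi_h\le1-u\le h\chi$. With $R^*=p_{\max}(1-u)$, this proves the first part of (12). It follows that

$$\Delta\ge TS_{\max}\big[\varepsilon+h\,p_{\max}\chi(p_{\max})\big]\ge TS_{\max}\Psi(h).$$

Conversely, (3) gives $S_{\max}\ge p-hp\chi(p)$ for every $p<p_c$, that is, $\Delta\le\Psi(h)$. Finally $\Psi(h)\to0$, because $\chi$ is finite below $p_c$.

(b) The upper bound follows from $\varepsilon\le\Delta$. For the lower bound put $\lambda=h^{1/2+\eta}$ and

$$G(w)=\lambda^{-1}\big[S_{\max}-S(p_{\max}+\lambda w)\big].$$

On $[-1,0]$ we have $G\ge0$ by optimality, and $G\le1$ because $u$ is non-increasing and at most $1$.

For small $h$, Lemma 1 shows that $S$ is analytic and bounded by $1$ in a disc of radius $c\sqrt h$ about $p_{\max}$. For $j\ge1$, the $j$th Taylor coefficient of $G$ is therefore at most $\lambda^{-1}(h^\eta/c)^j$ in modulus. Fix an integer $k$ with $k\eta>1/2+\eta$. The sum of the terms of degree at least $k$, and its second derivative, then tend to zero uniformly on $[-1,1]$.

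The remaining polynomial has degree less than $k$ and is bounded by $2$ on $[-1,0]$. By equivalence of norms, its coefficients are bounded in terms of $k$ alone. Hence $|d^2G/dw^2|\le C_\eta$ on $[-1,1]$.

If $\varepsilon>\lambda$ there is nothing to prove. Otherwise $S'(p_{\max})=0$ and (11) give

$$TS(p_c)\le-S'(p_c)=\frac{dG}{dw}(\varepsilon/\lambda)\le C_\eta\,\varepsilon/\lambda.$$

By (3), the left side stays bounded away from zero as $h\to0$.

(c) For small $h$, (12) implies

$$\varepsilon\le\Psi,\qquad\chi(p_c-\varepsilon)\le C\Psi/h,\qquad R^*\asymp h\chi(p_c-\varepsilon),\qquad\Delta\asymp\Psi.\tag{13}$$

Balancing $s$ against $hs^{-g}$ in (1) shows that $\Psi$ has order $h^{1/(1+g)}$, in the sense of the hypothesis. The first two relations in (13) then bound $\varepsilon$ from above and below by this order. The last two give $R^*$ and $\Delta$. ∎

The shift can also be determined without knowing an exponent. For $\kappa\in(0,1]$, call $s_0$ *$\kappa$-regular* if

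$$\chi(p_c-s)\ge\kappa\,(s_0/s)^{1/2}\chi(p_c-s_0)\qquad\text{for all }0<s\le s_0.$$

Take $h=s_0/\chi(p_c-s_0)$ with $s_0$ small. Then $\Psi\le2s_0$, and (13) gives $\chi(p_c-\varepsilon)\le C\chi(p_c-s_0)$. Regularity now forces $\varepsilon\ge c\kappa^2s_0$. Thus

$$c\kappa^2\,\Psi(h)\le\varepsilon\le\Psi(h)\qquad\text{for }h=\frac{s_0}{\chi(p_c-s_0)},\ \ s_0\text{ small and }\kappa\text{-regular}.\tag{14}$$

We now turn to the two scenarios.

### 4.1. SI model

Here $\mathcal C$ is the site-percolation cluster of a susceptible origin, and $p_c$ is the site-percolation threshold.

Consider the square lattice. Let $\xi(s)$ be the finite-size correlation length at $p_c-s$, which is non-increasing in $s$. Let $\pi_1(n)$ and $\pi_4(n)$ be the critical one-arm and alternating four-arm probabilities to distance $n$. Kesten's scaling relations [12,13] state that

$$\chi(p_c-s)\asymp\xi(s)^2\,\pi_1(\xi(s))^2,\qquad s\,\xi(s)^2\,\pi_4(\xi(s))\asymp1.$$

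We also use the standard bound $\pi_1(m)\ge c\,(n/m)^{1/2}\pi_1(n)$ for $m\ge n$ [12–14].

Let $s\le s_0$. Since $\pi_4$ is non-increasing, the second relation gives $\xi(s)/\xi(s_0)\ge c(s_0/s)^{1/2}$. The first gives $\chi(p_c-s)/\chi(p_c-s_0)\ge c\,\xi(s)/\xi(s_0)$. So all small $s_0$ are regular with one value of $\kappa$. Since $\chi$ is continuous below $p_c$, every small $h$ has the form required in (14). Therefore

$$p_c-p_{\max}\asymp p_c-S_{\max}\asymp\Psi(i_0).\tag{15}$$

On the triangular lattice $p_c=1/2$ and $\chi(p_c-s)=s^{-43/18+o(1)}$ [15]. Theorem 2(c) gives

$$p_{\max}=\tfrac12-i_0^{18/61+o(1)},\qquad R^*=i_0^{18/61+o(1)}.\tag{16}$$

At the threshold itself, $\mathbb P(|\mathcal C|\ge n)=n^{-5/91+o(1)}$ [12,16], so the infected density is $i_0^{5/91+o(1)}$. The small additional coverage in (16) thus removes all but a vanishing share of the infections.

On $\mathbb Z^d$ with $d$ large, $\chi(p_c-s)\asymp1/s$ [17], so $p_c-p_{\max}\asymp i_0^{1/2}$. Hence the exponent $1/2$ in Theorem 2(b) cannot be improved in general.

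### 4.2. SIR model

We return to the automaton on the square lattice. Let $\gamma_c$ be the supremum of the curing rates for which $\chi(1)=\infty$. If $\gamma>\gamma_c$, inequality (8) shows that $p_{\max}=1$ whenever $i_0<\chi(1)^{-2}$. The herd effect is then largest with no vaccination.

If $\gamma<\gamma_c$, then $p_c<1$. To see this, choose $\tilde\gamma\in(\gamma,\gamma_c)$. Rescaling the clocks couples the contact sets so that $A_x(\tilde\gamma)\subset A_x(\gamma)$. With positive probability the first is empty and the second is full. So each of the finitely many non-trivial increasing events for $A_x$ is strictly more likely at $\gamma$. For some $p<1$, the set $B_x$ at $(p,\gamma)$ therefore dominates $A_x(\tilde\gamma)$ stochastically, and $\chi(p)=\infty$.

Theorem 2 thus applies for all $\gamma<\gamma_c$. No critical exponent is needed for the following strengthening.

**Theorem 3.** *Let $0\le\gamma<\gamma_c$ and $b=1/40000$. Then $\Delta\ge c\,h^{1/(2+b)}$ for all small $h$. Moreover $\varepsilon\asymp\Delta$ along a sequence $h\to0$, and for all small $h$ if $\gamma=0$.*

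*Proof.* We shall show that for small $s$

$$\chi(p_c-s)\ge c\,s^{-1-b}.\tag{17}$$

For independent percolation, bounds of this kind follow from Ref. [12]. For our directed, dependent model we combine the alternative between tortuous and straight paths of Aizenman and Burchard [18] with the relative-entropy method of Dewan and Muirhead [19].

Let $p=p_c-s$ and $X=\chi(p)$. By Theorem 2(a), $X\to\infty$ as $s\to0$. Put

$$\alpha=10^{-4},\qquad\ell=\lfloor X^{1-\alpha}\rfloor,\qquad N=\lceil X^{1+\alpha/4}\rceil,\qquad\Lambda_n=[-n,n]^2\cap\mathbb Z^2.$$

Let $\pi_+$ be the probability of a path from $0$ to the complement of $\Lambda_\ell$. Let $\pi_-$ be the probability of a path from that complement to $0$.

*Step 1: $\min(\pi_+,\pi_-)\le X^{-\alpha}$ for large $X$.*

Suppose not. The mean number of sites reached from $0$ is $X$. By Markov's inequality, with probability at least $X^{-\alpha}/2$ there is a self-avoiding path from $0$ that leaves $\Lambda_\ell$ within $2X^{1+\alpha}$ steps. Stop it when its Euclidean distance from $0$ first reaches $\ell/10$. The ratio of its length to that of its chord is then at most $M=30X^{2\alpha}$.

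Suppose a path has a chord of length $a$ and contains a site farther than $a/10$ from the chord. Cut the path at that site. The two new chords have lengths at least $a/10$ each, and at least $\sqrt{1.04}\,a>1.01a$ together. So for one piece the ratio is smaller by a factor of at least $1.01$. Keep that piece and repeat.

The ratio is never below $1$, so there are at most $\log M/\log1.01$ cuts. Since $\log10/\log1.01<232$, the final piece has chord length between $r_0=(\ell/10)M^{-232}$ and $\ell/5+2$. It stays within one tenth of that length from its chord.

Round the ends of this chord to a square grid of mesh $r_0/100$. There are at most $CM^{928}$ outcomes. Hence there is a deterministic segment $\sigma$, of length $r$, with the following property. With probability $\rho$, some path runs from within $r/100$ of its first end to within $r/100$ of its second end, and stays within $0.11r$ of $\sigma$. Here

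$$cX^{1-465\alpha}\le r\le\ell/4,\qquad\rho\ge cX^{-1857\alpha}.$$

Take the point at distance $r/4$ to the left of the midpoint of $\sigma$, and a lattice site $o$ within distance $1$ of it. Use orthonormal coordinates centred at $o$, with the first axis along $\sigma$. The path lies in the strip $-3r/8<x_2<-r/8$ and runs from $x_1<-3r/8$ to $x_1>3r/8$.

Quarter turns about $o$ preserve the model. Suppose the event and its three rotated copies all occur. Split each of the four paths at its first passage through its own middle line, which is $x_1=0$ for the original one. The later part of each path and the earlier part of the next cross the same corner square, such as $[r/8,3r/8]\times[-3r/8,-r/8]$, in perpendicular directions. They therefore share a site.

Switching paths at these four sites gives a closed directed path. It lies within distance $r$ of $o$ and winds once around the disc $|x-o|<r/8$.

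Let $x$ be a site of that disc. A path from $o$ that leaves $o+\Lambda_\ell$ must meet the closed path. So must a path that comes to $x$ from outside $x+\Lambda_\ell$. Together they give $o\to x$. By the Harris inequality, $\mathbb P(o\to x)\ge\rho^4X^{-2\alpha}$. Summing over $x$,

$$X\ge c\,r^2\rho^4X^{-2\alpha}\ge cX^{2-8360\alpha}=cX^{1.164}.$$

This is false for large $X$.

*Step 2: long crossings are unlikely at $p$.*

Let $E$ be the event that a path leads from outside $\Lambda_{2N}$ into $\Lambda_N$. It depends only on the sets $B_x$ in the annulus $\Lambda_{2N+1}\setminus\Lambda_N$.

We have $\varphi_{\Lambda_n}\le\sum_{\|x\|_\infty=n+1}\mathbb P(x\to0)$, and these bounds sum over $n$ to at most $X$. So $\varphi_{\Lambda_n}\le1/2$ for some $n\le2X$. Iterating (5) gives

$$\mathbb P(y\to0)\le2^{-\lfloor\|y\|_\infty/(2X+1)\rfloor}.$$

A sum over pairs of boundary sites yields $\mathbb P_p(E)\le CN^2\,2^{-N/(2X+1)}$, which tends to zero.

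*Step 3: $\mathbb P_q(E)>8^{-9}$ at $q=p_c+s$.*

Tile the lattice by translates of $\Lambda_N$, and call a tile bad if the corresponding translate of $E$ occurs. Tiles whose indices agree modulo $3$ are independent.

A path to $0$ from a site $y$ with $\|y\|_\infty\ge(j+2)(2N+1)$ produces a self-avoiding chain of $j$ adjacent bad tiles, starting at $\Lambda_N$. The probability that such a chain exists is at most $4^j\,\mathbb P_q(E)^{j/9}$. If $\mathbb P_q(E)\le8^{-9}$, this is at most $2^{-j}$, and $\chi(q)<\infty$. That contradicts $q>p_c$.

*Step 4: comparison of $p$ and $q$.*

We decide $E$ by revealing sets $B_x$ in the annulus one at a time. By Step 1, at least one of two cases applies.

- If $\pi_-\le X^{-\alpha}$, reveal the outer layer, and then every site found to be reached from it. A site at sup-distance more than $\ell$ from that layer is revealed with probability at most $\pi_-$.
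- If $\pi_+\le X^{-\alpha}$, reveal every site adjacent to $\Lambda_N$ or to a site already found to reach $\Lambda_N$. A site at sup-distance more than $\ell+1$ from $\Lambda_N$ is revealed with probability at most $4\pi_+$.

In either case the mean number $Q$ of revealed sites under $\mathbb P_p$ satisfies

$$Q\le C(N\ell+N^2X^{-\alpha})\le CX^{2-\alpha/2}.$$

The relative entropy of the law of one $B_x$ at $p$, with respect to its law at $q$, is at most $(q-p)^2/(q(1-q))$. By the chain rule, that of the whole revealed sequence is at most $Q$ times this. The sequence determines $E$. Pinsker's inequality and Steps 2 and 3 therefore give

$$\tfrac12\,8^{-9}\le\mathbb P_q(E)-\mathbb P_p(E)\le Cs\sqrt Q\le Cs\,X^{1-\alpha/4}.$$

This proves (17) with $b=\alpha/4$.

*Step 5: conclusion.*

Inserting (17) in (1) gives $\Psi\ge c\,h^{1/(2+b)}$, and (13) transfers this bound to $\Delta$.

By (17), the function $f(s)=s\,\chi(p_c-s)$ is bounded away from zero near $0$. For large $k$ choose $s_k\le1/k$ with $f(s_k)\le2\inf_{(0,1/k]}f$. Each $s_k$ is $\tfrac12$-regular, so (14) gives $\varepsilon\asymp\Delta$ along $h_k=s_k/\chi(p_c-s_k)$. The statement for $\gamma=0$ is (15). ∎

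## 5. Conclusions

The coverage that maximizes the herd effect on a lattice is strictly larger than the herd-immunity coverage $1-p_c$. This holds for every density of initial cases, whenever $p_c<1$. The difference from homogeneous mixing comes from the term $TS$ in (7), which is present because each neighbour is contacted with non-vanishing probability.

The curve $p_{\max}(\gamma)$ estimated in Ref. [5] is therefore a strict lower bound for the threshold curve $p_c(\gamma)$ when $\gamma<\gamma_c$, and it converges to that curve as $i_0\to0$. The deficit has the order of the variational expression (1). Its exponent, and that of the shift, is $18/61$ for the SI model on the triangular lattice and $1/2$ for the SI model in high dimensions. On the square lattice the deficit is polynomially larger than $i_0^{1/2}$ for every $\gamma<\gamma_c$. We have not tried to optimize the constant $b$.

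Several questions remain open. Universality suggests $g=43/18$ on the square lattice too, in which case Theorem 2(c) would give the exponent $18/61$ there. We do not prove this value of $g$. For $0<\gamma<\gamma_c$, the relation $\varepsilon\asymp\Delta$ is established only along a sequence. We have not shown that the maximizer is unique, although our statements hold for every maximizer. The SIS model has no final-state representation of the kind used here and is not covered.
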